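\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\def\sA{\mathcal A}\def\sB{\mathcal B}\def\sH{\mathcal H}\def\sI{\mathcal I}
\def\sJ{\mathcal J}\def\sS{\mathcal S}\def\sT{\mathcal T}\def\sZ{\mathcal Z}
\def\dH{\check{\mathcal H}}\def\bH{\bar{\mathcal H}}
\def\dpi{\check\pi}\def\dx{\check x}
\def\BZ{\mathbb Z}\def\BQ{\mathbb Q}
\def\fS{\mathfrak S}\def\fT{\mathfrak T}\def\fks{\mathfrak s}\def\fkt{\mathfrak t}
\def\al{\alpha}\def\be{\beta}\def\la{\lambda}\def\La{\Lambda}\def\om{\omega}
\def\ep{\varepsilon}\def\de{\delta}\def\Ga{\Gamma}
\def\bc{\mathbf c}\def\ba{\mathbf a}
\newcommand{\cl}[1]{\mathbf{#1}}
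\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Stratifying $q$-Schur algebras at bad primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $q$-Schur$^{1.5}$ algebras of type $D$ are shown to be free, stable under
base change and standardly stratified over every commutative ring, and we
determine exactly when they are quasi-hereditary. We then construct a Hecke
endomorphism algebra of type $D$ which is split quasi-hereditary over
$\BZ[q,q^{-1}]$ in every rank and has the Hecke algebra as a centralizer
subalgebra. Over $\BZ[q^{1/2},q^{-1/2}]$ the construction applies to all Weyl
groups. It rests on a proof that Lusztig's asymptotic ring is cellular over
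$\BZ$. In particular, the Hecke algebra of a Weyl group is cellular with no
prime inverted.
\end{abstract}
\maketitle

Du and Scott \cite{DS1} attached an endomorphism algebra $\sS^{1.5}_q(n,r)$ to
the Hecke algebra of type $D_r$. Assuming that $2$ is invertible, they proved
that it is stable under base change, standardly stratified, and
quasi-hereditary for odd $r$. Later results exclude this prime as well. Geck's
cellular basis \cite{Ge} for the Hecke algebra of a Weyl group needs the bad
primes to be invertible, and so does the quasi-heredity of the algebra $A^+$ of
Du, Parshall and Scott \cite{DPS}. The type $D$ covers of Lai, Nakano and Xiang
\cite{LNX} also need $q^i\ne-1$ for $1\le i<r$.

Here the hypothesis on $2$ is removed from the results of Du and Scott just
quoted, and the quasi-heredity of their algebra is decided for all $n$, $r$ and
$q$. It often fails. We therefore go on to construct an algebra which is
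quasi-hereditary without any condition. In doing so we remove the hypothesis on
bad primes from the theorems of Geck and of Du, Parshall and Scott, for all
Weyl groups with equal parameters.

Section 1 fixes notation and proves the base change property. The
stratification is constructed in Section 2 (Theorem \ref{strat}), and Section 3
contains the criterion for quasi-heredity (Theorem \ref{crit}). The rest of the
paper is independent of these sections. Sections 4 and 5 treat the asymptotic
ring, first in the classical and then in the exceptional types. In Section 6 we
obtain integral cellular bases (Theorem \ref{cell}) and the integral
quasi-hereditary algebra (Theorem \ref{cover}).

\section{$q$-Schur algebras of type $D$}

\noindent{\bf Notation.} Put $\sZ=\BZ[q,q^{-1}]$ and $K=\BQ(q)$, and let $R$ be
a commutative $\sZ$-algebra. A subscript denotes base change. Let $r\ge4$, and
let $W$ be the Weyl group of type $B_r$, with generators $s_0,\dots,s_{r-1}$. It
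contains $\bar W=\fS_r$ and the group $\check W$ of type $D_r$ generated by
$\check S=\{u,s_1,\dots,s_{r-1}\}$, where $u=s_0s_1s_0$. Let $\sH$ be the Hecke
algebra of $W$ over $\sZ$ with $T_{s_0}^2=1$ and $(T_{s_i}-q)(T_{s_i}+1)=0$ for
$i>0$. The Hecke algebras of $\check W$, $\bar W$ and $\fS_a\times\fS_{r-a}$ are
subalgebras, denoted $\dH$, $\bH$ and $\bH_a$. We have
$\sH=\dH\oplus\dH T_{s_0}$. The two summands are called even and odd, and $\eta$
is the automorphism acting on them by $1$ and $-1$.

Put $t_1=s_0$, $t_i=s_{i-1}t_{i-1}s_{i-1}$ and
$C_a=\langle t_1,\dots,t_a\rangle$. For $a\ge1$ let
\[
\pi_a=\prod_{i=1}^a(q^{i-1}+T_{t_i}),\qquad \pi_a^-=\eta(\pi_a),
\]
and let $\dpi_a$ be the even part of $\pi_a$. Then
$\pi_a=(1+T_{s_0})\dpi_a=\dpi_a(1+T_{s_0})$. The element $\pi_a$ is a linear
combination of the $T_c$, $c\in C_a$, with constant term $q^{a(a-1)/2}$. It
commutes with $T_{s_i}$ for $i\neq a$, and so do its even and odd parts. Hence
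$\dpi_aT_u=\dpi_aT_{s_1}$ if $a\ge2$.

Let $\Pi$ be the set of bicompositions $\la=(\la^{(1)},\la^{(2)})$ of $r$ such
that $|\la^{(1)}|\ge|\la^{(2)}|$ and the components have $\max(n,r)$ and $n$
parts, zeros allowed. Let $\Pi^+$ be the subset of bipartitions, let $\unrhd$ be
the dominance order, and put $\la^\star=(\la^{(2)},\la^{(1)})$. With
$a=|\la^{(1)}|$, let $\bar x_\la\in\bH_a$ be the sum of the $T_y$ over the Young
subgroup of $\la$, and put $x_\la=\pi_a\bar x_\la$ and
$\dx_\la=\dpi_a\bar x_\la$. By \cite[2.7]{DS1}, $\dx_\la\dH$ is free and pure in
$\dH$, and left multiplication by $1+T_{s_0}$ maps it isomorphically onto
$x_\la\dH=x_\la\sH$. So the \emph{$q$-Schur$^{1.5}$ algebra} is
\[
\sS^{1.5}_q(n,r;R)=\End_{\dH_R}(\sT_R),\qquad
\sT=\bigoplus_{\la\in\Pi}x_\la\sH .
\]
We write $\sS$ for this algebra when $R=\sZ$, and $1_\la$ for the projection
onto $x_\la\sH$.

\begin{lem}\label{base}
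The algebra $\sS$ is $\sZ$-free, and $\sS_R\cong\sS^{1.5}_q(n,r;R)$ for every
$R$. The same holds for the $q$-Schur$^{2.5}$ and $q$-Schur$^{1\mathrm d}$
algebras of \cite{DS1}.
\end{lem}

\begin{proof}
There is an algebra map $\dH\to\bH$ which fixes the $T_{s_i}$ and sends $T_u$ to
$T_{s_1}$. It maps each parabolic subalgebra $\dH_I$, $I\subseteq\check S$, onto
a parabolic subalgebra of $\bH$. Call an $\dH_I$-module \emph{folded} if it is
inflated along this map from a direct sum of parabolic $q$-permutation modules.
By the Mackey formula in type $A$ \cite[9.1]{GP}, folded modules restrict to
folded modules. Also, the Hom space between two of them is free and commutes
with base change.

If $a=|\la^{(1)}|\ge2$ and $I=\check S\setminus\{s_a\}$, then $\dx_\la\dH$ is
induced from $\dx_\la\dH_I$. The latter is the inflation of $\bar x_\la\bH_a$,
since $\dpi_aT_u=\dpi_aT_{s_1}$. The remaining modules used to define the three
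algebras are parabolic $q$-permutation modules. So every module concerned is
induced from a folded one.

Let $M$ and $N$ be folded modules for $\dH_I$ and $\dH_{I'}$. Parabolic
induction is both left and right adjoint to restriction. Thus the Mackey formula
gives, compatibly with base change,
\[
\Hom_{\dH}(\operatorname{Ind}N,\operatorname{Ind}M)\cong
\bigoplus_d\Hom_{\dH_{I^d\cap I'}}(N,M^d),
\]
with $d$ running over the distinguished double coset representatives. Now $u$
and $s_1$ are the only two simple reflections whose roots involve the same two
coordinates. So if one of the sets $I\cap{}^dI'$ and $I^d\cap I'$ contains
$\{u,s_1\}$, then both do, and $d$ preserves this pair. Otherwise the folding
map is injective on both subalgebras. In either case $M^d$ is folded, and the
lemma follows.
\end{proof}

The algebras $\sH_K$ and $\dH_K$ are split semisimple. The irreducible
$\sH_K$-modules $V_\nu$ are indexed by bipartitions. If $\nu\neq\nu^\star$, then
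$V_\nu$ and $V_{\nu^\star}$ restrict to the same irreducible $\dH_K$-module. If
$\nu=\nu^\star$, the restriction is a sum of two irreducible modules. There are
no other isomorphisms among these modules \cite[9.3, 10.4]{GP}.

We also need the type $B$ subalgebra $\sB=\End_\sH(\sT)$ of $\sS$. Let
$\fT(\nu)$ be the set of semistandard $\nu$-bitableaux with type in $\Pi$.

\begin{thm}[\cite{DS2}, \cite{DJM}]\label{typeB}
For each $\fks\in\fT(\nu)$, of type $\la$, there are elements
$\Phi_\fks\in1_\la\sB1_\nu$ and $\Phi'_\fks\in1_\nu\sB1_\la$ with the following
properties.

(a) The products $\Phi_\fks\Phi'_\fkt$, for $\nu\in\Pi^+$ and
$\fks,\fkt\in\fT(\nu)$, form a basis of $\End_{\sH_R}(\sT_R)$ for every $R$.

(b) The multiplicity of $V_\nu$ in $x_\la\sH_K$ is the number of
$\fks\in\fT(\nu)$ of type $\la$. It is zero unless $\nu\in\Pi^+$ and
$\nu\unrhd\la$. If $\la=\nu$, it is one and $\Phi_\fks=\Phi'_\fks=1_\nu$.

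(c) If $|\la^{(1)}|=|\nu^{(1)}|=a$, then $\fks$ is a pair of ordinary
semistandard tableaux, and $\Phi_\fks(x_\nu)=h_\fks x_\nu$,
$\Phi'_\fks(x_\la)=x_\nu h'_\fks$ with $h_\fks,h'_\fks\in\bH_a$. For such pairs
$\fks,\fkt$ of fixed types $\la,\mu$, the elements $h_\fks\bar x_\nu h'_\fkt$
form Murphy's basis of $\bar x_\la\bH_a\cap\bH_a\bar x_\mu$, over any $R$.
\end{thm}

\section{Stratifying the $q$-Schur$^{1.5}$ algebra}

Call $\nu\in\Pi^+$ \emph{paired} if $\nu^\star\in\Pi^+$. This means that $r=2m$
and that both components are partitions of $m$ with at most $n$ parts. Suppose
for the moment that $r=2m$, and let $w\in\fS_r$ be the involution
$i\mapsto i\pm m$. For $h\in\bH_m$ we have $T_wh=h^\star T_w$, where $\star$
exchanges the two factors. The element $w$ is a distinguished double coset
representative for the parabolic subgroup of type $B_m$, and this subgroup meets
its $w$-conjugate trivially. Hence $T_cT_wT_{c'}=T_{cwc'}$ for $c,c'\in C_m$,
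and $cwc'\in\bar W$ only if $c=c'=1$. Let $\pr:\sH\to\bH$ be the $\bH$-bimodule
projection which kills the $T_y$ with $y\notin\bar W$. Then
\begin{equation}\label{pr}
\pr(\pi_mT_w\dpi_m)=q^{m(m-1)}T_w,\qquad \pr(\pi_mT_w\dpi_mT_{s_0})=0 .
\end{equation}
For paired $\nu$ we have $x_\nu T_w\dpi_m=\pi_mT_w\dx_{\nu^\star}$. So there is
an element
\[
\theta_\nu\in1_\nu\sS1_{\nu^\star},\qquad
\theta_\nu(x_{\nu^\star})=x_\nu T_w\dpi_m .
\]

For any $r$, divide $\Pi^+$ into the \emph{classes}
$\{\nu,\nu^\star\}\cap\Pi^+$. Number them $o_1,\dots,o_N$ so that the pair
\[
\Bigl(|\nu^{(2)}|,\ \sum_j(j-1)(\nu^{(1)}_j+\nu^{(2)}_j)\Bigr)
\]
increases weakly in the lexicographic order. If $\kappa\rhd\nu$, the class of
$\kappa$ then comes strictly before that of $\nu$.

\begin{lem}\label{basis}
The elements
\[
\Phi_\fks\Phi'_\fkt\quad(\fks,\fkt\in\fT(\nu)),\qquad
\Phi_\fks\theta_\nu\Phi'_\fkt\quad
(\nu\text{ paired},\ \fks\in\fT(\nu),\ \fkt\in\fT(\nu^\star))
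\]
form a basis of $\sS$. Those with $\nu\in o_1\cup\dots\cup o_i$ span a two-sided
ideal $\sJ_i$.
\end{lem}

\begin{proof}
We first check linear independence over an arbitrary field. Let $\phi$ be a
linear combination of elements of the second kind, with $\fks,\fkt$ of fixed
types $\la,\mu$. By Theorem \ref{typeB}(c),
$\phi(x_\mu)=\psi\,\pi_mT_w\dpi_m$, where $\psi$ is the same combination of the
distinct Murphy basis elements $h_\fks\bar x_\nu(h'_\fkt)^\star$. If $\phi$ is
$\sH$-linear, then $\phi(x_\mu)=\phi(x_\mu)T_{s_0}$. Applying (\ref{pr}) gives
$\psi=0$. With Theorem \ref{typeB}(a), this proves independence.

Put $d_\nu=\#\fT(\nu)$. A class contributes $d_\nu^2$ elements if $\nu$ is not
paired, $2d_\nu^2$ if $\nu=\nu^\star$, and $(d_\nu+d_{\nu^\star})^2$ otherwise.
In each case this is the total dimension of the Wedderburn components of $\sS_K$
belonging to the constituents of $V_\nu|_{\dH_K}$. So the number of elements is
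the rank of $\sS$. They are independent over every residue field of $\sZ$, and
hence form a basis.

An element attached to $\nu$ factors through $x_\nu\sH$. By Theorem
\ref{typeB}(b), $\sJ_{i,K}$ lies in the sum of the Wedderburn components of the
first $i$ classes, and by dimensions it equals this sum. Hence
$\sJ_i=\sS\cap\sJ_{i,K}$ is an ideal.
\end{proof}

Put $\sJ_0=0$, $\sS^i=\sS/\sJ_{i-1}$, $e_i=\sum_{\nu\in o_i}1_\nu$ and
$E_i=e_i\sS^ie_i$.

\begin{thm}\label{strat}
For every commutative $\sZ$-algebra $R$ and all $n,r$, the chain
$(\sJ_{i,R})$ is a standard stratification of $\sS^{1.5}_q(n,r;R)$ with $R$-free
sections. More precisely, $\sS^ie_i$ and $e_i\sS^i$ are projective over $E_i$,
and multiplication is an isomorphism
\[
\sS^ie_i\otimes_{E_i}e_i\sS^i\xrightarrow{\ \sim\ }\sJ_i/\sJ_{i-1}.
\]
These assertions persist after base change. Thus each section is an idempotent
ideal which is projective on both sides. If $r$ is odd, then $\sS=\sB$ is split
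quasi-hereditary over $\sZ$.
\end{thm}

\begin{proof}
Since $e_i\in\sJ_i$, the modules $\sS^ie_i$ and $e_i\sS^i$ lie in
$\sJ_i/\sJ_{i-1}$. By Theorem \ref{typeB}(b), a semistandard bitableau whose
shape and type both lie in $o_i$ has shape equal to its type. So Lemma
\ref{basis} shows that $E_i$ has as a basis the $1_\nu$, together with the
$\theta_\nu$ if the class is paired. It also shows that
\[
\sS^ie_i=\bigoplus_{\nu\in o_i}\bigoplus_{\fks\in\fT(\nu)}\Phi_\fks E_i,
\qquad \Phi_\fks E_i\cong1_\nu E_i,
\]
and similarly for $e_i\sS^i$. The tensor product is therefore a direct sum of
spaces $1_\nu E_i1_\kappa$, one for each pair
$(\fks,\fkt)\in\fT(\nu)\times\fT(\kappa)$ with $\nu,\kappa\in o_i$.
Multiplication takes the resulting basis to the basis of $\sJ_i/\sJ_{i-1}$. All
of this commutes with base change, and Lemma \ref{base} identifies $\sS_R$. If
$r$ is odd, no class is paired and every $E_i$ is $\sZ$.
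\end{proof}

\section{The even degree case: quasi-heredity}

Let $r=2m$. For partitions $\al,\be$ of $m$ and a node $(i,j)$ of $\al$, put
$h^{\al\be}_{ij}=\al_i+\be'_j-i-j+1$. Define
\[
\gamma_{\al\be}=\prod_{(i,j)\in\al}\bigl(1+q^{h^{\al\be}_{ij}}\bigr),\qquad
g_{\al\be}=\gamma_{\al\be}\gamma_{\be\al}.
\]
Let $c_{(\al,\be)}$ and $c_\al$ be the Schur elements of $\sH$ and of the Hecke
algebra of $\fS_m$. By \cite[Theorem 3.2]{CJ}, the ratio
$c_{(\al,\be)}/c_\al c_\be$ is a unit times $g_{\al\be}$. Take $\be$-sets of
equal size for $\al$ and $\be$, and let $k(\al,\be)$ be the number of elements
of the first which are not in the second. The lowest coefficient of
$c_{(\al,\be)}$ is $2^{k(\al,\be)}$ \cite[22.14]{L3}, and that of $c_\al$ is
$1$. So exactly $k(\al,\be)$ of the factors of $g_{\al\be}$ are equal to $2$. If
$\al\ne\be$, then $k(\al,\be)\ge2$, because the two sets have the same sum.

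\begin{lem}\label{E}
Let $o_i$ be the class of a paired bipartition $\nu=(\al,\be)$. Then
\[
E_i\cong\sZ[X]/(X^2-\gamma_{\al\al}X)\ \text{ if }\al=\be,\qquad
E_i\cong\begin{pmatrix}\sZ&\sZ\\ \frac14g_{\al\be}\sZ&\sZ\end{pmatrix}
\ \text{ if }\al\ne\be .
\]
\end{lem}

\begin{proof}
The rule $\phi^f(y)=\phi(yT_{s_0})T_{s_0}$ defines an involutive automorphism of
$\sS$ with fixed ring $\sB$. Thus $\theta_\nu+\theta_\nu^f$ lies in
$1_\nu\sB1_{\nu^\star}$. Its image in $E_i$ is $0$ if $\al\ne\be$, and is a
scalar $c$ if $\al=\be$. Put $\xi_\nu=\theta_\nu-\theta_\nu^f$. Then
$\xi_\nu(x_{\nu^\star})=x_\nu T_w\pi_m^-$ and $\xi_\nu(yh)=\xi_\nu(y)\eta(h)$
for $h\in\sH$. Hence
\[
\xi_\nu\xi_{\nu^\star}(x_\nu)=x_\nu T_w\pi_m^-T_w\pi_m=\rho\,x_\nu,\qquad
\text{where }\rho=\pi_mT_w\pi_m^-T_w .
\]
Note that $\rho$ commutes with $\bH_m$.

Regard the $V_\kappa$ as left modules. In the seminormal form, $\pi_m$ and
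$\pi_m^-$ are diagonal. They are nonzero exactly on the bitableaux having
$1,\dots,m$ in the first, respectively the second, component. So
$\rho V_\kappa=0$ unless $|\kappa^{(1)}|=m$. In that case $\rho$ maps $V_\kappa$
into the irreducible $\bH_m$-module
$\pi_mV_\kappa\cong V_{\kappa^{(1)}}\otimes V_{\kappa^{(2)}}$, on which it acts
by a scalar $z_\kappa$. Since $\xi_\nu\xi_{\nu^\star}$ lies in $1_\nu\sB1_\nu$,
its image in $E_i$ is a scalar. Its action on the line $x_\nu V_\nu$ shows that
this scalar is $z_\nu$.

Let $\tau$ be the canonical trace of $\sH$. For $h\in\bH_m$, (\ref{pr}) gives
\[
\tau(h\rho)=q^{m(m-1)}\tau(hT_w^2)=q^{2m^2-m}\tau(h).
\]
Expanding both sides in irreducible characters, we find
$z_\nu/c_\nu=q^{2m^2-m}/c_\al c_\be$. So $z_\nu$ is a unit times $g_{\al\be}$.

If $\al\ne\be$, then $\xi_\nu=2\theta_\nu$ in $E_i$. Thus the two products of
$\theta_\nu$ and $\theta_{\nu^\star}$ are $\frac14z_\nu1_\nu$ and
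$\frac14z_\nu1_{\nu^\star}$, as required. If $\al=\be$, then
$E_i=\sZ[\theta_\nu]$ and $(2\theta_\nu-c)^2=z_\nu$. Since
$E_{i,K}\cong K\times K$, the minimal polynomial of $\theta_\nu$ has two
distinct roots in $\sZ$. Their difference has square $z_\nu$, so it is a unit
times $\gamma_{\al\al}$.
\end{proof}

\begin{thm}\label{crit}
Let $r=2m$ and $l=\min(m,n)$. Put
\[
D=2^{\epsilon}\prod_{i=1}^{m+l-1}(1+q^i),\qquad
\epsilon=\begin{cases}1&\text{if }n\ge3\text{ and }r\ge10,\\
0&\text{otherwise.}\end{cases}
\]
For Noetherian $R$, the algebra $\sS^{1.5}_q(n,r;R)$ is split quasi-hereditary
if and only if $D$ is invertible in $R$. Over a field in which $D=0$, it has
infinite global dimension.
\end{thm}

\begin{proof}
Consider the elements $\gamma_{\al\al}$ and $\frac14g_{\al\be}$ ($\al\ne\be$),
for partitions of $m$ with at most $l$ parts. We claim that they are all
invertible in $R$ if and only if $D$ is.

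We have $|h^{\al\be}_{ij}|\le m+l-1$. The values $1,\dots,m$ occur for
$\al=\be=(m)$. The value $m+j-1$ occurs for $\al=(m)$ and any $\be$ with $j$
parts. A factor $2$ occurs exactly when some $k(\al,\be)\ge3$. This needs
$n\ge3$. It also needs $m\ge5$. Indeed, $k(\al,\be)$ is at most the sum of the
Durfee ranks, so for $m\le4$ we need only compare $(2,2)$ with the hooks of size
$4$, and then $k=2$. Conversely, for $m\ge5$ the partitions $(m-1,1)$ and
$(m-3,2,1)$ have the disjoint $\be$-sets $\{0,2,m+1\}$ and $\{1,3,m-1\}$. This
proves the claim.

If $D$ is invertible, each $E_{i,R}$ is $R$, $R\times R$ or $M_2(R)$. The chain
of Theorem \ref{strat} then refines to a split heredity chain.

Now let $R$ be a field in which $D=0$. Some $E_{i,R}$ is either $R[X]/(X^2)$ or
the four-dimensional self-injective Nakayama algebra with two simple modules.
Both have infinite global dimension. Factoring out a projective idempotent ideal
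does not change Ext groups \cite{CPS}. So if $\sS_R$ had finite global
dimension, so would $\sS^i_R$. The functor $M\mapsto e_iM$ is exact and
essentially surjective, and by Theorem \ref{strat} it preserves projectives.
Thus $E_{i,R}$ would have finite global dimension, a contradiction. Finally, if
$D$ is a non-unit in $R$, pass to a residue field in which it vanishes.
\end{proof}

\begin{rems}\label{compare}
(a) Theorems \ref{strat} and \ref{crit} confirm both expectations recorded in
\cite[7.5]{DS1}. In characteristic $2$, with $q$ transcendental and $n\ge3$, the
algebra is quasi-hereditary for $r=4,6,8$ and for no larger even $r$.

(b) The classes with $\al\ne\be$ were overlooked in \cite[7.4]{DS1}, and that
corollary needs amendment. Take $r=4$, $n\ge2$, and $q$ a primitive complex
sixth root of unity. Both classes with $\al=\be$ split, since
$(1+q)(1+q^2)\neq0$. But $g_{(2),(1,1)}$ is a unit times $4(1+q)(1+q^3)$, which
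vanishes. So the algebra has one more simple module than $\sS_K$.

(c) The scalars $z_\nu$ are known from the linear prime case, where they are the
eigenvalues of a central element of Hu's algebra \cite{Hu}. Hu and Mathas
\cite{HM} computed them as ratios of Schur elements. See \cite{HL} for a
cellular basis of that algebra. The new point in Lemma \ref{E} is the integral
form of $E_i$, including the factor $\frac14$.
\end{rems}

\section{The asymptotic ring: classical types}

Let $\La$ be an order over $\BZ$ or $\BZ_p$ in a split semisimple algebra, and
suppose that the irreducible modules $V_\chi$ are totally ordered. Write
$y_\chi$ for the image of $y\in\La$ in $\End V_\chi=V_\chi\otimes V_\chi^*$. For
$N\subseteq\La$ put
\[
\gr^\chi N=\{y_\chi\mid y\in N,\ y_\psi=0\text{ for all }\psi<\chi\}.
\]

\begin{defn}
We call $\La$ \emph{layered} if each $\gr^\chi\La$ has the form $M\otimes M'$
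for lattices $M\subset V_\chi$ and $M'\subset V_\chi^*$.
\end{defn}

Equivalently, the left order of each $\gr^\chi\La$ is a full matrix ring over
the base ring. So a $\BZ$-order is layered if and only if all its $p$-adic
completions are, for the same ordering. The property passes from $\La$ to
$e\La e$ for an idempotent $e$. It passes back if $\La e\La=\La$, since then
$\gr^\chi\La=\La\,\gr^\chi(e\La e)\,\La$.

From now on $W$ is any irreducible Weyl group. We use the following facts about
Lusztig's asymptotic ring $J=\bigoplus_\bc J_\bc$, where $\bc$ runs over the
two-sided cells \cite[Ch.~15, 18--22]{L3}. It has a $\BZ$-basis
$\{t_w\}_{w\in W}$ with non-negative structure constants, an anti-involution
$t_w^*=t_{w^{-1}}$, and a trace $\tau$ with $\tau(t_x^*t_y)=\de_{xy}$. Its
identity is a sum of orthogonal self-adjoint idempotents $1_\om$ belonging to
the basis, one for each left cell $\om$. The lattice
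$J_{\om\om'}=1_\om J1_{\om'}$ is spanned by the $t_w$ with
$w\in\om^{-1}\cap\om'$. We have $J_\BQ\cong\BQ W$ and $\tau=\sum\chi/f_\chi$
with positive integers $f_\chi$. The irreducible characters of $J_\bc$ form a
family, and $J_\BQ1_\om$ affords the left cell representation of $\om$.

\begin{lem}\label{lift}
If $J_\bc$ is layered, it has a cellular basis $\{b^\chi_{\fks\fkt}\}$ in the
sense of \cite{GL}, with anti-involution $*$. Each index $\fks$ determines a
left cell $\om(\fks)$, and $b^\chi_{\fks\fkt}\in J_{\om(\fks)\om(\fkt)}$.
\end{lem}

\begin{proof}
Restrict the form $\tau(y^*z)$ to a minimal left ideal. This gives a symmetric
form on $V_\chi$ for which $*$ is the adjoint. Use it to identify
$\End V_\chi$ with $V_\chi\otimes V_\chi$, so that $*$ becomes the flip. The
lattice $\gr^\chi J_\bc=M\otimes M'$ is stable under the flip, so $M'$ is a
multiple of $M$. After rescaling the form, $M'=M$. Choose a basis $\{m_\fks\}$
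of $M=\bigoplus_\om1_\om M$ with $m_\fks\in1_{\om(\fks)}M$. Lift
$m_\fks\otimes m_\fkt$ to an element $b^\chi_{\fks\fkt}$ of
$J_{\om(\fks)\om(\fkt)}$ which vanishes at all $\psi<\chi$. These elements form
a basis. They satisfy the multiplication axiom modulo the span of the $b^\psi$
with $\psi>\chi$.

It remains to arrange that $(b^\chi_{\fks\fkt})^*=b^\chi_{\fkt\fks}$. For
$\fks\neq\fkt$ we simply choose the lifts in this way. For
$b=b^\chi_{\fks\fks}$ use descending induction on $\chi$. The element $b-b^*$ is
skew and lies in a sublattice of $J_{\om(\fks)\om(\fks)}$, spanned by some of
the $b^\psi$ with $\psi>\chi$, whose basis is permuted by $*$. So $b-b^*=y-y^*$
for some $y$ in this sublattice. Replace $b$ by $b-y$.
\end{proof}

In classical types, Lusztig's description of the left cell representations
(\cite{L1}, \cite[Ch.~22]{L3}) may be stated as follows. For some $k\ge1$, the
family of $\bc$ is labelled by the sequences $\ep\in\{\pm1\}^{2k}$ with
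$\sum\ep_i=0$ and $\ep_1=1$, and $f_\ep=2^{k-1}$. To each left cell
$\om\subseteq\bc$ corresponds a crossingless matching of $\{1,\dots,2k\}$, and
every matching occurs. The representation of $\om$ is multiplicity free, with
set of constituents
\[
L_\om=\{\ep\mid\ep_i=-\ep_j\text{ for each arc }\{i,j\}\text{ of the matching}\}.
\]
The signs record which row of the symbol contains each single entry. In type $D$
the rows are unordered, whence the normalization $\ep_1=1$. In type $B$ one
adjoins a first point to the shorter row and joins it to the unmatched entry. In
type $A$, and for degenerate symbols, $k=1$.

In exceptional types, the families with one or three members have the same
description, with $k=1$ or $2$. So do those with two members, with $k=2$, except
that only one matching occurs. Call all these families \emph{elementary}.

\begin{thm}\label{class}
For an elementary family, $J_\bc$ is layered with respect to the lexicographic
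order in which $+1$ precedes $-1$.
\end{thm}

\begin{proof}
The ring $J_{\om\om}$ is a ring of integer-valued functions on $L_\om$, of rank
$2^{k-1}$, and $*$ acts trivially on it. By the Perron--Frobenius theorem, some
$\ep\in L_\om$ is positive on all its basis elements. The orthogonality relation
$\sum_w\ep(t_w)^2=2^{k-1}$ forces all these values to be $1$. So a product of
two basis elements is a basis element, and $t_w^2=t_wt_w^*=1_\om$. Thus the
basis of $J_{\om\om}$ is an elementary abelian $2$-group $G_\om$
(cf.~\cite{L2}).

By positivity, $G_\om$ permutes the basis of $J_{\om\om'}$. This permutation
representation is multiplicity free, with constituents $L_\om\cap L_{\om'}$, so
it is transitive. If $t_w$ is in the basis and has stabilizer $G'$, the trace
form gives
\begin{equation}\label{stab}
t_wt_w^*=\sum_{g\in G'}g,\qquad |G'|=2^{k-1}/|L_\om\cap L_{\om'}|.
\end{equation}

Suppose that $i$ and $i+1$ lie on different arcs of $\om$. Join them to each
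other, and join their former partners. This gives a crossingless matching,
belonging to a left cell $\om'$, and $L_\om\cap L_{\om'}$ is the half of $L_\om$
on which $\ep_i=-\ep_{i+1}$. By (\ref{stab}), $G'=\{1,g\}$, where $g$ is the
function $-\ep_i\ep_{i+1}$. If $i$ and $i+1$ are joined in $\om$, this function
is $1$. These functions separate the points of $L_\om$, so they generate
$G_\om$. As $\ep_1=1$, the ring $J_{\om\om}$ is generated by the coordinate
functions $\ep_i$. For a family with two members this conclusion is immediate,
since $|G_\om|=2$.

Now take any $\om,\om'$. Draw the arcs of $\om$ below a line and those of $\om'$
above it. They form circles, with leftmost points $1=p_0<p_1<\dots<p_s$. The
functions $y_j=\ep_{p_j}$, $j\ge1$, identify $L_\om\cap L_{\om'}$ with
$\{\pm1\}^s$, compatibly with the lexicographic orders. On this set every
$\ep_i$ is $\pm1$ or some $\pm y_j$. So, for a fixed basis element $t_w$, the
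lattice $J_{\om\om'}$ has basis
\[
\prod_{j\in I}(1-y_j)\,t_w,\qquad I\subseteq\{1,\dots,s\}.
\]
The lowest nonzero component of this element is at the sequence $\ep$ for which
$y_j=-1$ exactly when $j\in I$. Choose unit vectors in the lines
$1_\om V_\ep\otimes\mathbb R$, and let $E_{\om\om'}$ be the corresponding matrix
units. By (\ref{stab}), that component is
$\pm2^{|I|+(k-1-s)/2}E_{\om\om'}$.

Let $d_\om(\ep)$ be the number of arcs of $\om$ whose left end has sign $-1$.
Orient the circles downwards at the points of sign $+1$ and upwards at the
others. An arc turns through $\pi$ or $-\pi$ according as its left end has sign
$+1$ or $-1$. A circle turns through $2\pi$ or $-2\pi$ according to the sign of
its leftmost point. So a circle with $2l$ arcs has $l-1$ or $l+1$ arcs with
negative left end, respectively. Summing over the circles,
\[
d_\om(\ep)+d_{\om'}(\ep)=k-1-s+2|I|.
\]
Therefore
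\[
\gr^\ep J_\bc=\bigoplus_{\om,\om'}\BZ\,2^{d_\om(\ep)/2}\,2^{d_{\om'}(\ep)/2}
E_{\om\om'},
\]
summed over the left cells containing $\ep$. The left order of this lattice is a
full matrix ring over $\BZ$.
\end{proof}

\begin{rem}
The basis in this proof is modelled on Khovanov's arc rings \cite{Kh}, with
$x^2=1$ in place of $x^2=0$. The count of arcs is the degree formula of Brundan
and Stroppel \cite[\S2]{BS}.
\end{rem}

\section{The exceptional families}

Each remaining family has an associated group $\Ga=\fS_n$, with $n\in\{3,4,5\}$.
Bezrukavnikov, Finkelberg and Ostrik \cite{BFO} proved Lusztig's conjecture
\cite[3.15]{L2} that $J_\bc\cong K_\Ga(X\times X)$. This is the convolution ring
of equivariant vector bundles, for a finite $\Ga$-set $X$ whose stabilizers are
Lusztig's subgroups \cite[\S3]{L2}. These are Young subgroups, nontrivial if
$n\ge4$, and dihedral groups $D_8$ of order $8$. By the remarks preceding Lemma
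\ref{lift}, we may take $X$ to have exactly one orbit of each such kind. Put
$\La=K_\Ga(X\times X)$.

For $y\in\La$ and $g\in\Ga$, let $y(g)$ be the $X^g\times X^g$ matrix of traces
of $g$ on the fibres. The stabilizer of a point of $X\times X$ is a Young
subgroup, $D_8$, or an elementary abelian $2$-group. So the entries are
integers, and
\[
\La_\BQ\cong\prod_g\End_{Z(g)}(\BQ X^g),
\]
with $g$ running over class representatives and $Z(g)$ the centralizer. The
irreducible characters are thus the pairs $\chi=(g,\rho)$, where $\rho$ is a
constituent of $\BQ X^g$. Let $*$ be transposition. The irreducible bundles are
orthonormal for
\[
\tau(y^*z)=|\Ga|^{-1}\sum_{g\in\Ga}\tr\bigl(y(g)^*z(g)\bigr)
=\sum_\chi\chi(y^*z)/f_\chi,\qquad f_{(g,\rho)}=|Z(g)|/\dim\rho .
\]

Write $[\la]$ for $(1,\rho_\la)$. Denote $(g,1)$ by the cycle type of $g$,
namely $\cl2$, $\cl3$, $\cl4$, $\cl5$, $\cl{22}$ or $\cl{32}$. For $g=(12)$, let
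$\cl2''$ be given by the sign character of $\fS_{n-2}$ ($n\ge4$), and $\cl2'$ by
the character of degree $2$ ($n=5$). For $g=(123)$ and $n=5$, let $\cl3'$ be
given by the sign character of $\fS_2$. For $g=(12)(34)$, let $\cl{22}'$ and
$\cl{22}''$ be given by the nontrivial constituents in the fixed points of $g$
on $\Ga/D_8$ and on the $2$-subsets, respectively. Omitting the labels which do
not exist for a given $n$, we use the order
\[
\cl5<\cl{32}<\cl3<\cl3'<\cl4<\cl{22}'<\cl{22}<\cl{22}''<\cl2<\cl2'
<(\text{all }[\la])<\cl2'',
\]
where the $[\la]$ are ordered by
\begin{gather*}
[3]<[21]<[1^3],\qquad [4]<[2^2]<[31]<[21^2],\\
[5]<[41]<[32]<[2^21]<[31^2]<[21^3].
\end{gather*}

\begin{thm}\label{exc}
With this order, $\La$ is layered.
\end{thm}

We work over $\BZ_p$ for each prime $p$. The \emph{constituents} of an
idempotent $e$ are the $\chi$ with $eV_\chi\ne0$.

\begin{lem}\label{lines}
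Every block of $\La\otimes\BZ_p$ is layered, except possibly the block of $[n]$
when $p=2$ and $n=4,5$.
\end{lem}

\begin{proof}
Evaluation at the $p$-regular classes $s$ maps $\La\otimes\BZ_p$ onto
$\prod_s\End_{Z(s)}(\BZ_pX^s)$. Indeed, for a stabilizer, any $\BZ_p$-valued
function on the $p$-regular classes is a $\BZ_p$-combination of characters. If
$u\in Z(s)$ is a $p$-element, then $y(su)$ is congruent modulo $p$ to the
corresponding submatrix of $y(s)$. So the kernel lies in the radical. Hence the
classes of primitive idempotents correspond to the pairs $(s,Y)$, where $Y$ is
an indecomposable summand of $\BZ_pX^s$. The same congruence shows that the
constituents at $su$ are those of the lift of the Brauer quotient of $Y$ at
$\langle u\rangle$.

Outside the excluded block, the modules $Y$ are Young modules of blocks of
weight at most one, for $Z(s)$ or a symmetric quotient of it, or are simple and
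projective. Those of weight one are the projectives read from the Brauer trees,
together with one irreducible lattice in each block. So a primitive idempotent
either has a single constituent, which forms a block, or has two constituents,
which are consecutive in one of the lists below. Each consecutive pair belongs
to just one class of idempotents.
\[
\begin{array}{cc|l}
n&p&\\ \hline
3&2&(\cl2,[3],[1^3])\\
3&3&(\cl3,[3],[21],[1^3])\\
4&3&(\cl3,[4],[2^2])\\
5&2&(\cl2',[41],[21^3]),\quad(\cl{32},\cl3,\cl3')\\
5&3&(\cl3,[5],[2^21],[21^3]),\quad(\cl3',[41],[32]),\quad
(\cl{32},\cl2,\cl2',\cl2'')\\
5&5&(\cl5,[5],[41],[31^2],[21^3])
\end{array}
\]
Every list is increasing. Pass to the basic algebra. A character at the end of a
list has $\gr^\chi$ of rank one. Any other $\chi$ is the higher constituent of
one idempotent $e$ and the lower constituent of another, $e'$. We have
$e\La e'=\BZ_py$ and $e'\La e=\BZ_pz$, with $\tau(yz)=1$. So $\chi(yz)=f_\chi$.
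An element $x$ of $e\La e$ which is supported at $\chi$ has
$\chi(x)/f_\chi=\tau(x)\in\BZ_p$, and hence is a multiple of $yz$. Thus
$\gr^\chi$ is spanned by the products of $\{y,e'\}$ with $\{z,e'\}$, as
required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exc}]
Let $p=2$ and $n=4,5$, and let $\La$ now denote the block of $[n]$. Consider the
following orbits in $X$. The set $X_1$ is a point, $X_2=\Ga/D_8$ consists of the
unordered pairs of disjoint $2$-subsets, $X_3$ of the $2$-subsets, and $X_4$ of
the sequences of $n-3$ distinct letters. The set $X_5$ consists of the ordered
pairs of distinct letters if $n=4$, and of the ordered pairs of disjoint
$2$-subsets if $n=5$. A $\Ga$-stable relation between two orbits defines an
element of $\La$.

For $i=1,3,4$, let $e_i$ be the block component of the identity of $X_i$. There
are projections of odd degree from $X_2$ to $X_1$, and, by the first coordinate,
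from $X_5$ to $X_4$ ($n=4$) or to $X_3$ ($n=5$). If $\varpi$ is the
push-forward, then $\varpi\varpi^*$ is invertible in the block. Let $e_2$ and
$e_5$ be the resulting idempotents $1-\varpi^*(\varpi\varpi^*)^{-1}\varpi$ on
$X_2$ and $X_5$. On functions, they project orthogonally away from the
pull-backs.

The $e_i$ are self-adjoint and mutually orthogonal. At $g=1$, the idempotents
$e_1,e_3,e_4,e_5$ give the four Young modules of the principal block which occur
in $\BZ_2X$. The remaining summand is given by $e_2$ and has character $[2^2]$
or $[32]+[2^21]$. It is indecomposable: as $D_8$ is a self-normalizing Sylow
subgroup, only the trivial summand of $\BZ_2X_2$ has odd rank. So, by the proof
of Lemma \ref{lines}, the $e_i$ represent the classes of primitive idempotents.

The constituents are found by counting fixed points. In the tables below, the
multiplicity $m_{\chi i}$ of $\chi$ in $e_i$ is the number of entries in the
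box. The entry itself is denoted $\de_i^\chi$, and $\val$ is the $2$-adic
valuation.
\[
\begin{array}{c|cccccccccc}
n=4&\cl4&\cl{22}'&\cl{22}&\cl{22}''&\cl2&[4]&[2^2]&[31]&[21^2]&\cl2''\\ \hline
\val f_\chi&2&3&3&3&2&3&2&3&3&2\\ \hline
e_1&0&&1&&1&3&&&&\\
e_2&&0&2&&&&2&&&\\
e_3&&&0&1&1,1&2&1&3&&\\
e_4&&&&&0&1&&2&&2\\
e_5&&&&&&&0&1&3&
\end{array}
\]
\[
\begin{array}{c|cccccccccc}
n=5&\cl4&\cl{22}'&\cl{22}&\cl{22}''&\cl2&[5]&[32]&[2^21]&[31^2]&\cl2''\\ \hline
\val f_\chi&2&3&3&3&2&3&3&3&2&2\\ \hline
e_1&0&&1&&1&3&&&&\\
e_2&&0&2&&&&1&3&&\\
e_3&&&0&1&1,1&2&3&&&\\
e_4&&&&&0&1&2&&1&2\\
e_5&&&&&&&0&2&2&
\end{array}
\]
Let $d_{ij}^\chi$ be the valuation of the discriminant of the form $\chi(y^*z)$
on $\gr^\chi(e_i\La e_j)$. The lattice $e_i\La e_j$ is unimodular for
$\tau(y^*z)$. Hence, for all $i,j$,
\begin{equation}\label{sum}
\sum_\chi d_{ij}^\chi=\sum_\chi m_{\chi i}m_{\chi j}\val f_\chi
=\sum_\chi m_{\chi i}m_{\chi j}(\de_i^\chi+\de_j^\chi),
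\end{equation}
where the second equality is read from the tables. We shall prove that
\begin{equation}\label{ineq}
d_{ij}^\chi\le m_{\chi i}m_{\chi j}(\de_i^\chi+\de_j^\chi).
\end{equation}

\emph{Case 1: $\chi=(g,\rho)$ is the lowest constituent of some $e_k$.} It is
enough to find, for each $i$, a set of $m_{\chi i}$ elements $y\in e_i\La e_k$,
orthogonal at $\chi$, with $\val\chi(y^*y)=\de^\chi_i$. The products
$y{y'}^{*}$ then vanish below $\chi$ and span a lattice with the required
discriminant. For $i=k$ take $y=e_k$. This settles $\cl4$ and $\cl{22}'$. If
$\chi$ is the only common constituent of $e_i$ and $e_k$, a generator of
$e_i\La e_k$ will do, by (\ref{sum}). In the other cases we give a relation,
which is to be multiplied by $e_i$ and $e_k$. We compute $\chi(y^*y)$ as the
ratio $|y(g)\phi|^2/|\phi|^2$ for a suitable $\rho$-isotypic function $\phi$.

Let $\chi=\cl{22}$ and $k=3$, with $\phi=1$ on $X_3^g=\{12,34\}$. The full
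relation with $X_1$ has ratio $2$. The incidence relation with $X_2$ sends
$\phi$ to twice the indicator function of one of the three points of $X_2^g$.
After applying $e_2$, the ratio is $4/3$.

Let $\chi=\cl2$ and $k=4$, with $\phi=1$ on $X_4^g$. The full relation with
$X_1$ has ratio $2$ if $n=4$, and $6$ if $n=5$. For $X_3$ use the two relations
``the sequence lies in the subset'' and ``the sequence avoids the subset''. The
two images of $\phi$ have disjoint supports. The ratios are $2,2$ if $n=4$, and
$2,6$ if $n=5$.

Let $\chi=[n-2,2]$ and $k=5$. Here we give $y^*$. If $n=4$, only $i=3$ remains.
Pull-back along $(a,b)\mapsto\{a,b\}$ has ratio $2$, and $e_5$ is the identity
on this isotypic component. If $n=5$, the cases $i=2,4$ remain. Let $\phi$ be a
unit vector of type $[32]$ on $X_3$. It is an eigenvector with eigenvalue $1$
for the disjointness relation, that is, for the Petersen graph. On $X_5$ put
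$\phi_1(P,Q)=\phi(P)$ and $\phi_2(P,Q)=\phi(Q)$. Then
$|\phi_1|^2=|\phi_2|^2=3$ and $\langle\phi_1,\phi_2\rangle=1$. So $e_5\phi_1=0$
and $|e_5\phi_2|^2=8/3$. The function $\phi(P)+\phi(Q)$ on $X_2$ has squared
norm $4$ and pulls back to $\phi_1+\phi_2$. This gives the ratio $2/3$. The
function $(a,b)\mapsto\phi(\{a,b\})$ on $X_4$ has squared norm $2$. The relation
``$a\in Q$ and $b\notin P\cup Q$'' sends it to $\phi_1-\phi_2$, by the
eigenvalue equation at $P$. This gives the ratio $4/3$.

\emph{Case 2: $\chi=\cl{22}''$ or $[n]$.} Let $\sigma$ be the disjointness
relation on $X_3$. Then $e_3(1-\sigma)$ is $0$ at $\cl{22}$ and $2$ at
$\cl{22}''$, as required. For $[n]$, let $y$ be the bundle induced from the
trivial subgroup at a point of $X_i\times X_j$. It vanishes at all $g\ne1$, and
so below $[n]$. We have $\chi(y^*y)=|H_i||H_j|$, where $H_i$ is a point
stabilizer of $X_i$. For $i=1,3,4$, the valuations of $|H_i|$ are $3,2,1$.

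\emph{Case 3: the last three columns of each table.} Since $e_i\La e_j$ is
unimodular, $\gr^\chi(e_i\La e_j)$ is dual to the corresponding lattice for the
reverse order. Thus
\[
d^\chi_{ij}=2\val f_\chi-\min\val\chi(y^*y),
\]
where $y$ runs over the elements of $e_i\La e_j$ vanishing at all $\psi>\chi$.
The minimum is non-negative. It is at least $1$ if $i\ne j$, since $y^*y$ then
lies in the radical of the local ring $e_j\La e_j$. It is at least $2$ if $i=j$
and $\chi$ is not the highest constituent of $e_i$, since $y$ itself then lies
in the radical. These bounds give (\ref{ineq}), except when $n=4$, $\chi=[31]$
and $5\in\{i,j\}$. In those cases all other terms of (\ref{sum}) are known
exactly. For $\{4,5\}$ there are none. For $\{3,5\}$ we have $d^{[2^2]}_{35}=1$,
by Case 1 and the radical argument. For $\{5,5\}$ we have $d^{[2^2]}_{55}=0$ and
$d^{[21^2]}_{55}=6$. So (\ref{sum}) gives (\ref{ineq}) here too.

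By (\ref{sum}), equality holds throughout (\ref{ineq}). For $\chi=\cl2$, this
says that $\gr^\chi$ of the basic algebra is spanned by the products in Case 1.
For any other $\chi$, let $z_{ij}$ generate $\gr^\chi(e_i\La e_j)$, and fix $k$
with $m_{\chi k}=1$. Then $z_{ij}$ is a unit multiple of
$z_{ik}z_{kj}/\chi(z_{kk})$. In both cases $\gr^\chi$ has the form
$M\otimes M'$.
\end{proof}

\section{The bad prime case}

Let $\sA=\BZ[v,v^{-1}]$ with $v^2=q$. If $W$ is of classical type, we also allow
$\sA=\sZ$. Let $H$ be the one-parameter Hecke algebra of $W$ over $\sA$. For a
set $I$ of simple reflections put $x_I=\sum_{w\in W_I}T_w$. Given a finite
family $\sI$ of such sets, with repetitions allowed, define the $q$-Schur
algebra
\[
A=\End_H\Bigl(\bigoplus_{I\in\sI}x_IH\Bigr).
\]
In type $D$, the $q$-Schur$^{1\mathrm d}$ algebras of \cite{DS1} are of this
form. Order $\Irr W$ first by Lusztig's $\ba$-function, then by any ordering of
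the families with a given value of $\ba$, and within each family as in Sections
4 and 5.

\begin{thm}\label{cell}
For every irreducible Weyl group, $J$ is cellular over $\BZ$, and $H$ and $A$
are cellular over $\sA$. The cell poset is $\Irr W$ with the above order (for
$A$, a subset of it), and the anti-involution is induced by $w\mapsto w^{-1}$.
\end{thm}

\begin{proof}
The assertion about $J$ follows from Theorems \ref{class} and \ref{exc} and
Lemma \ref{lift}. To pass to $H$ we use Geck's method \cite{Ge}. Let
$\sA=\BZ[v,v^{-1}]$, and let $c_w=v^{-\ell(w)}\sum_yP_{y,w}(q)T_y$ be the
Kazhdan--Lusztig basis. Let $B^\chi_{\fks\fkt}\in H$ be the image of
$b^\chi_{\fks\fkt}$ under $t_w\mapsto c_w$. These elements form a basis, and the
anti-involution exchanges $\fks$ and $\fkt$.

The $c_w$ with $\ba(w)\ge i$ span an ideal $H^{\ge i}$. Identify
$H^{\ge i}/H^{\ge i+1}$ with $\sA\otimes J^i$, where $J^i$ is the sum of the
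$J_\bc$ with $\ba(\bc)=i$. By \cite[18.10]{L3}, the left action of $H$ commutes
with right multiplication by $J^i$. So each $h\in H$ acts as left multiplication
by an element of $\sA\otimes J^i$. The multiplication axiom for $J$ therefore
gives the one for $H$.

Next, $\Hom_H(x_{I'}H,x_IH)\cong x_IH\cap Hx_{I'}$. This intersection is spanned
by the $c_w$ whose left descent set contains $I$ and whose right descent set
contains $I'$. The right descent set is constant on a left cell $\om$; call it
$\mathcal R(\om)$. So the intersection has as a basis the $B^\chi_{\fks\fkt}$
with $I\subseteq\mathcal R(\om(\fks))$ and $I'\subseteq\mathcal R(\om(\fkt))$.
Denote the corresponding homomorphisms by $B^\chi_{(I,\fks),(I',\fkt)}$. Every
homomorphism $x_IH\to x_{I''}H$ is left multiplication by an element of $H$.
Hence these homomorphisms form a cellular basis of $A$.

Finally, let $W$ be of classical type. Since $c_w\in v^{\ell(w)}H_\sZ$, the ring
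$J$ is graded modulo $2$ by $\deg t_w=\ell(w)+\ba(w)$. In the proof of Theorem
\ref{class} we saw that $G_\om$ is generated by elements occurring in products
$t_wt_w^*$. So $G_\om$ is even and, by transitivity, each $J_{\om\om'}$ is
homogeneous. Fix $\om_0\subseteq\bc$, and let $p(\om)\in\{0,1\}$ be the degree
of $J_{\om\om_0}$. The alternating sequence lies in every $L_\om$, so
$J_{\om\om_0}J_{\om_0\om'}\ne0$. Thus $J_{\om\om'}$ has degree $p(\om)+p(\om')$.
The elements
\[
v^{\ba(\bc)+p(\om(\fks))+p(\om(\fkt))}B^\chi_{\fks\fkt}
\]
therefore lie in $H_\sZ$. They give cellular bases of $H$ and $A$ over $\sZ$.
\end{proof}

The general theory of \cite{GL} now gives the following.

\begin{cor}
For every specialization of $\sA$ to a field, of any characteristic, the
decomposition matrices of $H$ and of $A$ contain a unitriangular block of size
equal to the number of simple modules.
\end{cor}

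We may enlarge $\sI$, so assume that $\emptyset\in\sI$. Let $S_\chi$ be the left
cell modules of $H$ given by Theorem \ref{cell}.

\begin{thm}\label{cover}
For every irreducible Weyl group there is an $H$-module $Y$, filtered by the
$S_\chi$, with the following property. If
$T^+=\bigoplus_{I\in\sI}Hx_I\oplus Y$, then
\[
A^+=\End_H(T^+)^{\mathrm{op}}
\]
is split quasi-hereditary over $\sA$, with standard modules $\Hom_H(T^+,S_\chi)$,
$\chi\in\Irr W$. Both $A$ and $H$ are centralizer subalgebras of $A^+$. In
particular, in type $D_r$ such an algebra exists over $\BZ[q,q^{-1}]$ for every
$r$, and it remains split quasi-hereditary after every specialization.
\end{thm}

\begin{proof}
Number the cell modules of $A$ as $U_1,\dots,U_N$, in increasing order. Over the
fraction field they are absolutely irreducible and pairwise non-isomorphic. So
$\Hom_A(U_i,U_j)=\de_{ij}\sA$. Call an $A$-module $M$ \emph{filtered} if it has
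a chain $M=M^1\supseteq\dots\supseteq M^{N+1}=0$ in which $M^j/M^{j+1}$ is a
finite direct sum of copies of $U_j$. The regular module is filtered.

For each $i$ we build a filtered module $P_i$ from the top down. Begin with
$P_i/P_i^{i+1}=U_i$. Given $Q=P_i/P_i^j$ with $j>i$, choose finitely many
generators of the $\sA$-module $\Ext^1_A(Q,U_j)$. Let $P_i/P_i^{j+1}$ be the
corresponding extension of $Q$ by copies of $U_j$. By construction, the map
\begin{equation}\label{ext}
\Ext^1_A(P_i/P_i^j,U_j)\to\Ext^1_A(P_i/P_i^{j+1},U_j)
\end{equation}
is zero for every $j$.

Let $M$ be filtered, and let $\phi:P_i\to M^j/M^l$ with $l>j$. Comparing generic
constituents shows that $\phi$ kills $P_i^l$. The obstruction to lifting $\phi$
to $M^j/M^{l+1}$ lies in $\Ext^1_A(P_i/P_i^l,M^l/M^{l+1})$, and it dies on
$P_i/P_i^{l+1}$ by (\ref{ext}). So every map $P_i\to M^j/M^{j+1}$ lifts to
$M^j$.

Put $P=A\oplus\bigoplus_iP_i$, $A^+=\End_A(P)^{\mathrm{op}}$, $F=\Hom_A(P,-)$
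and $\Delta_j=F(U_j)$. The lifting property shows that, for filtered $M$, the
module $F(M)$ has a filtration with sections $F(M^j/M^{j+1})$. So $A^+$ is
filtered by the $\Delta_j$. Also, the projective module $F(P_i)$ maps onto
$\Delta_i$, with kernel filtered by the $\Delta_j$ with $j>i$. Since $P$ is a
generator, $F$ is fully faithful, and
$\Hom_{A^+}(\Delta_i,\Delta_j)=\de_{ij}\sA$. Each $\Delta_j$ is the kernel of a
map between finite free $\sA$-modules. It is therefore $\sA$-projective, as
$\sA$ has global dimension $2$. Since $A^+$ is $\Delta$-filtered, every nonzero
module receives a nonzero map from some $\Delta_j$. These are the axioms for a
split highest weight category, so $A^+$ is split quasi-hereditary
\cite[4.11, 4.16]{Ro}. This property is preserved by base change.

It remains to express $A^+$ in terms of $H$. Let $e\in A$ be the projection onto
$x_\emptyset H$. Then $eAe=H$, $eA=\bigoplus_IHx_I$, and the $eU_j$ are the
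modules $S_\chi$. We claim that the natural map $M\to\Hom_H(eA,eM)$ is bijective
for filtered $M$. By left exactness and the snake lemma, it is enough to take
$M=U_j$. The map is bijective over the fraction field. On the summand of $U_j$
indexed by $I$, follow it by the embedding
$\Hom_H(Hx_I,eU_j)\hookrightarrow eU_j$ given by evaluation at $x_I$. The
composite sends the basis vector $(I,\fks)$ to $(\emptyset,\fks)$, so its image
is pure. The claim follows.

By adjunction, $\Hom_A(P,M)=\Hom_H(eP,eM)$ for filtered $M$. Take
$Y=\bigoplus_ieP_i$, so that $T^+=eP$, and apply this with $M=P$ and $M=U_j$.
\end{proof}

\begin{rems}
(a) Integral cellular bases of $H$ were already known in types $A$ and $B$; see
\cite{GL}, \cite{DJM}. With the bad primes inverted, Theorem \ref{cell} is due
to Geck \cite{Ge} for $H$; for $A$, see \cite{CLX} and \cite{DPS}. In that
setting $J$ is a product of matrix rings. Sections 4 and 5 supply the substitute
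for this fact.

(b) The modules $P_i$ are universal extensions, as in the standardization of
Dlab and Ringel \cite{DR} and its relative form in \cite{DPS}. The algebra of
\cite{DPS} is built from left cell modules. Over $\sA$ it is standardly
stratified by two-sided cells, and it is shown there to be quasi-hereditary once
the bad primes are inverted. Using the $S_\chi$ instead gives one stratum for
each irreducible character.

(c) We have treated equal parameters only, whereas \cite{DPS} also covers the
parameters of twisted groups. A specialization of $A^+$ is understood by base
change; we do not claim that it is the full endomorphism algebra of the
specialized $T^+$, nor that it is a $1$-faithful cover like those of \cite{LNX}.
It would be interesting to have an explicit choice of $Y$ in type $D$,
comparable to the modules $x_\la\sH$ in type $B$.
\end{rems}

\begin{thebibliography}{99}

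\bibitem{BFO} R. Bezrukavnikov, M. Finkelberg and V. Ostrik, {\em On tensor
categories attached to cells in affine Weyl groups, III}, Israel J. Math.
{\bf 170} (2009), 207--234.

\bibitem{BS} J. Brundan and C. Stroppel, {\em Highest weight categories arising
from Khovanov's diagram algebra I: cellularity}, Mosc. Math. J. {\bf 11} (2011),
685--722.

\bibitem{CJ} M. Chlouveraki and N. Jacon, {\em Schur elements for the
Ariki--Koike algebra and applications}, J. Algebraic Combin. {\bf 35} (2012),
291--311.

\bibitem{CPS} E. Cline, B. Parshall and L. Scott, {\em Stratifying endomorphism
algebras}, Mem. Amer. Math. Soc. {\bf 591}, 1996.

\bibitem{CLX} W. Cui, L. Luo and Z. Xu, {\em Asymptotic Schur algebras and
cellularity of $q$-Schur algebras}, arXiv:2305.14633.

\bibitem{DJM} R. Dipper, G. James and A. Mathas, {\em Cyclotomic $q$-Schur
algebras}, Math. Z. {\bf 229} (1998), 385--416.

\bibitem{DR} V. Dlab and C. M. Ringel, {\em The module theoretical approach to
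quasi-hereditary algebras}, London Math. Soc. Lecture Note Ser. {\bf 168}
(1992), 200--224.

\bibitem{DPS} J. Du, B. Parshall and L. Scott, {\em An exact category approach
to Hecke endomorphism algebras}, arXiv:2209.07675.

\bibitem{DS1} J. Du and L. Scott, {\em Stratifying $q$-Schur algebras of type
$D$}, in {\em Representations and quantizations (Shanghai, 1998)}, 167--197;
arXiv:math/9912067.

\bibitem{DS2} J. Du and L. Scott, {\em The $q$-Schur$^2$ algebra}, Trans. Amer.
Math. Soc. {\bf 352} (2000), 4325--4353.

\bibitem{Ge} M. Geck, {\em Hecke algebras of finite type are cellular}, Invent.
Math. {\bf 169} (2007), 501--517.

\bibitem{GP} M. Geck and G. Pfeiffer, {\em Characters of finite Coxeter groups
and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem{GL} J. Graham and G. Lehrer, {\em Cellular algebras}, Invent. Math.
{\bf 123} (1996), 1--34.

\bibitem{Hu} J. Hu, {\em A Morita equivalence theorem for Hecke algebra
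$\mathcal H_q(D_n)$ when $n$ is even}, Manuscripta Math. {\bf 108} (2002),
409--430.

\bibitem{HM} J. Hu and A. Mathas, {\em Decomposition numbers for Hecke algebras
of type $G(r,p,n)$: the $(\varepsilon,q)$-separated case}, Proc. London Math.
Soc. {\bf 104} (2012), 865--926.

\bibitem{HL} B. Hudak and C.-J. Lai, {\em On cellularity of Hecke algebras for
wreath products}, arXiv:2606.03759.

\bibitem{Kh} M. Khovanov, {\em A functor-valued invariant of tangles}, Algebr.
Geom. Topol. {\bf 2} (2002), 665--741.

\bibitem{LNX} C.-J. Lai, D. Nakano and Z. Xiang, {\em Quantum wreath products
and Schur--Weyl duality III}, arXiv:2611.37580.

\bibitem{L1} G. Lusztig, {\em Sur les cellules gauches des groupes de Weyl},
C. R. Acad. Sci. Paris S\'er. I Math. {\bf 302} (1986), 5--8.

\bibitem{L2} G. Lusztig, {\em Leading coefficients of character values of Hecke
algebras}, Proc. Sympos. Pure Math. {\bf 47}, Part 2 (1987), 235--262.

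\bibitem{L3} G. Lusztig, {\em Hecke algebras with unequal parameters}, CRM
Monograph Series {\bf 18}, Amer. Math. Soc., 2003.

\bibitem{Ro} R. Rouquier, {\em $q$-Schur algebras and complex reflection
groups}, Mosc. Math. J. {\bf 8} (2008), 119--158.

\end{thebibliography}
\end{document}
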